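# Ground state localization in the interacting Aubry–André chain at every chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions on $\mathbb Z$ in a strong almost-Mathieu potential, with a nearest neighbour interaction which is repulsive, or attractive up to the ferromagnetic Heisenberg point. We prove that at every chemical potential, and for almost every phase, the ground state is unique and its correlations decay exponentially; earlier results required a gap or a Diophantine density. The threshold on the couplings depends only on the frequency, which may be exponentially close to the rationals. The proof combines a local KAM normal form with the convexity of the energy in the particle number.

## 1. Introduction and main results

### 1.1 Introduction

A quantum particle in a strong quasi-periodic potential is localized, much as it is in a random one [1]. For the almost-Mathieu operator this was proved at large coupling in [2], [3] and down to the critical coupling in [4]. The frequencies for which a large enough coupling gives pure point spectrum, for almost every phase, are those whose distance from the rationals is at worst exponentially small [5].

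Much less is known for interacting particles at positive density. For random chains, localization of all eigenstates was obtained in [6] under an unproven assumption on level statistics. Unconditional results concern anomalous transport [7] or fixed energy intervals above the empty state [8]. Slow spreading of information in quasi-periodic chains is studied in [9].

Localization of the ground state of the interacting Aubry–André model was established by Mastropietro with fermionic Renormalization Group methods: for chemical potentials in a gap in [10], for Diophantine densities in [11], and on $\mathbb Z^d$ in [12]. In these works the admissible size of the couplings depends on the gap or on the Diophantine constant of the density. At fixed couplings they give a large set of densities but no interval, a limitation pointed out in [12]. We remove it for the chain. Informally:

*If hopping and interaction are weak, and the attraction, if any, does not exceed the hopping, then at every chemical potential and for almost every phase the ground state is unique and its correlations decay exponentially.*

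We work with the Hamiltonian rather than with Grassmann integrals. Solving the homological equation with the full Hamiltonian of an interval is an idea of Fröhlich and Pizzo [13]. Collars around resonant regions appear in [6], and our norms are of the type used in [14]. The treatment of double resonances by reflection symmetry goes back to [2], [3]. The convexity lemma adapts the monotonicity of height functions, familiar from the six-vertex model, and the stable polynomial method of [16], [17].

### 1.2 The model

Let $a_x^\pm$, $x\in\mathbb Z$, be fermionic creation and annihilation operators and $n_x=a^+_xa^-_x$. For a finite interval $\Lambda$ let $\mathcal A_\Lambda$ be the algebra generated by the $a_x^\pm$, $x\in\Lambda$, and set
$$
H_\Lambda(\theta)=\sum_{x\in\Lambda}\big(\cos2\pi(\omega x+\theta)-\mu\big)n_x+\sum_{x,x+1\in\Lambda}\big[-\varepsilon(a^+_{x+1}a^-_x+a^+_xa^-_{x+1})+2Un_xn_{x+1}\big].\tag{1.1}
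$$
This is the model of [11], with the same normalization. It is equivalent to an XXZ chain in a quasi-periodic field, and $U=-|\varepsilon|$ is the ferromagnetic Heisenberg point. We put $\lambda=\max(|\varepsilon|,|U|)$ and $\xi=|\log\lambda|$. With $\|\cdot\|$ the distance from $\mathbb Z$, we assume that for some $b\ge1$
$$
\|k\omega\|\ge e^{-b|k|}\qquad\text{for all integers }k\ne0.\tag{1.2}
$$

A *ground state* is a state $\langle\cdot\rangle$ of the infinite chain with $\langle X^*[H,X]\rangle\ge0$ for all local $X$. Every zero temperature limit of infinite volume Gibbs states is a ground state. Let $\Omega$ be its GNS vector and $\mathbf H\ge0$ the GNS Hamiltonian. For local operators $A,A'$, with translates $A_x,A'_y$, the truncated imaginary time correlation is
$$
S(x,y;t)=\big(A'_y\Omega,\ e^{-t\mathbf H}(A_x-\langle A_x\rangle)\Omega\big),\qquad t\ge0.\tag{1.3}
$$
The two-point function of [11] corresponds to $A=A'=a_0^\pm$.

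The energy density $e(\mu)=\lim|\Lambda|^{-1}\inf\operatorname{spec}H_\Lambda$ exists and is independent of $\theta$, by almost additivity and unique ergodicity. It is concave. We call $\rho$ a *density at $\mu$* if $-\rho$ lies between the one-sided derivatives of $e$ at $\mu$. Every $\rho\in(0,1)$ is a density at some $\mu$.

### 1.3 Main results

We consider two situations. The second involves the condition
$$
\|\rho-k\omega\|\ge e^{-b(1+|k|)}.\tag{1.4}
$$

**(A)** $U\ge-|\varepsilon|$, and $\mu\in\mathbb R$ is arbitrary.

**(B)** $U$ is arbitrary, and some density $\rho$ at $\mu$ satisfies (1.4) for all $k\in\mathbb Z$.

**Theorem 1.1.** *There are absolute constants $c,\tau>0$, and $\lambda_0=\lambda_0(b)>0$, with the following property. Assume (1.2), $0<\lambda\le\lambda_0$, and either (A) or (B). Then there is $\varphi\in\mathbb T$ such that, for every $\theta$, every ground state, and all $x,y\in\mathbb Z$, $t\ge0$, $R\ge1$ with*
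$$
\Delta:=\min_{|x'-x|\le R}\ \min_\pm\|\omega x'+\theta\pm\varphi\|\ \ge\ e^{-c\xi R},
$$
*one has*
$$
|S(x,y;t)|\le C\Big(e^{-c\xi R}+\mathbf 1_{|x-y|<R}\;e^{-\lambda\Delta^\tau t}\Big).\tag{1.5}
$$
*The constant $C$ depends only on $A,A',\lambda$.*

Complex conjugation exchanges the roles of $x$ and $y$, here and below. We write $\langle x\rangle=1+|x|$.

**Theorem 1.2.** *Under the same hypotheses the density $\rho$ at $\mu$ is unique, and the following holds.*

*(i) For almost every $\theta$ the ground state is unique, and*
$$\int_0^1\sup_{t\ge0}|S(x,y;t)|\,d\theta\le Ce^{-c\xi|x-y|/2}.$$

*(ii) For almost every $\theta$ there is $C_\theta$ such that*
$$
|S(x,y;t)|\le C_\theta\langle x\rangle^3\exp\Big(-\tfrac c2\xi|x-y|-C_\theta^{-1}\big(t/\langle x\rangle^{2\tau}\big)^{1/(2\tau+1)}\Big).\tag{1.6}
$$
*Moreover, with an absolute constant $C_0$,*
$$
\limsup_{|y|\to\infty}\frac1{|y|}\log\sup_{t\ge0}|S(x,y;t)|\le-\xi+C_0b\sqrt\xi.\tag{1.7}
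$$

*(iii) If (1.4) holds for all but finitely many $k$, there is $C'$ such that $|S(x,y;t)|\le C'e^{-c\xi|x-y|/4}$ for every $\theta$, every ground state and all $x,y,t$.*

In case (A) there is no counterterm and no arithmetic condition on $\mu$. The density is then a continuous function of $\mu$, so all densities are covered at fixed couplings. Part (iii) applies to almost every density and to all $\rho\in\mathbb Z\omega+\mathbb Z$. The densities of [11] satisfy (B) for a suitable $b$, and for them (iii) gives spatial decay without the logarithmic prefactor of [11].

Condition (1.2) is weaker than the Diophantine condition of [10]–[12], and it describes the same frequencies as the one-body result [5]. For $|U|\le|\varepsilon|$ the leading term in (1.7) agrees with the one-body Lyapunov exponent $\log(1/2|\varepsilon|)$. Some condition on $\theta$ is needed for uniqueness and for decay in $t$: already for $\varepsilon=U=0$, a site at the Fermi level carries a zero mode.

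The result has the following limits. For $U<-|\varepsilon|$ we do not treat the densities violating (B), a set of measure at most $5e^{-b}$. We say nothing about highly excited states or higher dimensions. The constants $c,\tau$ are not optimized, and are worse than their analogues in [11], [12].

### 1.4 Double resonances and pairs

We first describe the difficulty informally. Low energy excitations sit at sites whose phase $\omega x+\theta$ is close to one of two Fermi points $\pm\varphi$. Sites of the same sign are far apart by (1.2). Sites of opposite sign can be close, and the Diophantine condition of [11] on the density serves to exclude this.

Two such sites have four low levels, of the form
$$
0,\qquad E\pm\sqrt{s^2+g^2},\qquad 2E+v.
$$
Here $s$ is proportional to the variation of $\theta$, while $g$ and $v$ are the effective hopping and interaction. If $v<-2|g|$, the empty and the doubly occupied states can be the two lowest. Their energy difference is then independent of $s$ to first order, and the number of Fermi points can grow.

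We do not compute $g$ or $v$. We show instead that for $U\ge-|\varepsilon|$ the ground state energy of every interval is convex in the particle number. This means $v\ge-2|g|$, and it leaves at most two Fermi points at every scale.

## 2. Proof of Theorems 1.1 and 1.2

Fix an integer $p$ with $M=(3/2)^p\ge22\cdot125^4$, and let $\alpha=1/(10M)$. We take $\gamma=\xi/3$, except in the proof of (1.7), where $\gamma=\sqrt\xi$. Set
$$
\ell_n=(3/2)^n,\quad\eta_n=e^{-\gamma\ell_n},\quad\delta_n=\eta_n^\alpha,\quad u=\alpha\gamma/M^2,\quad\kappa=\xi-\gamma-4,\quad\kappa_n=\kappa+2^{1-n}.
$$
For $\lambda_0(b)$ small we have $\kappa\ge\gamma$, $u\ge10^6Mb$ and $\zeta_n:=\sum_{j<n}\eta_j^{1/2}\le1/32$. We use without comment that, for $\gamma$ large, a fixed positive power of $\eta_n$ absorbs constants and powers of $\ell_n$ and $2^n$, uniformly in $n$.

### 2.1 Multiscale decomposition of the lattice

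In §2.4 we will choose arcs $\mathcal J_0\supset\mathcal J_1\supset\dots$ with $|\mathcal J_n|\le\frac12e^{-u\ell_n}$. The points of
$$
\mathcal M_n=\{x:\ \omega x+\theta\in\mathcal J_n\cup(-\mathcal J_n)\}
$$
are called *markers*, positive or negative according to the arc. By (1.2),
$$
\text{two markers of the same sign are at distance at least }u\ell_n/b\ge10^6M\ell_n.\tag{2.1}
$$

We define partitions $\mathcal P_n$ of $\mathbb Z$ into intervals, called *blocks*. Bonds between different blocks are *cuts*. The blocks of $\mathcal P_0$ are the sites. To obtain $\mathcal P_{n+1}$, erase the first $\lceil\ell_n\rceil$ cuts on each side of every block meeting $\mathcal M_n$. This rule is covariant under translations and under $(x,\theta)\to(-x,-\theta)$. An *$n$-box* is a finite interval which is a union of blocks of $\mathcal P_n$.

**Lemma 2.1.** *Let $\varsigma=7b/u$.*

*(a) At most $4\varsigma|I|+24\ell_n$ bonds of an interval $I$ are not cuts of $\mathcal P_n$. Hence the blocks of $\mathcal P_n$ have length at most $50\ell_n$, and a block of $\mathcal P_{n+1}$ contains at most two points of $\mathcal M_n$.*

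*(b) If $\theta$ varies in an arc of length at most $\frac12e^{-u\ell_n}$, every interval of length $2000\ell_n$ contains a bond which is a cut of $\mathcal P_n$ for all these $\theta$.*

*Proof.* Let $N_j$ count the $x\in I$ with $\omega x$ in a given arc of length $\epsilon_j=e^{-u\ell_j}$. We claim that
$$
\sum_{j\le n}\ell_jN_j\le3\ell_n+\tfrac12\varsigma|I|.\tag{2.2}
$$
Let $q$ be the least positive integer with $\|q\omega\|\le\epsilon_j$. It is a continued fraction denominator of $\omega$, and $q\ge u\ell_j/b$. Let $q'$ be the next denominator.

If $|I|<q$ then $N_j\le1$. If $|I|\ge q'$ then $N_j\le8\epsilon_j|I|$, because any $q'$ consecutive points of the orbit are separated by $\|q\omega\|\ge1/(2q')$, and $2q'\epsilon_j\ge1$. The remaining $j$ satisfy $q\le|I|<q'$, so they all have the same $q$. For them $N_j\le1+|I|/q$ and $\sum_j\ell_j/q\le3b/u$. This proves (2.2).

At step $j$, each marker in $I$ erases at most $2\lceil\ell_j\rceil$ cuts. Markers outside $I$ can erase only the first and the last $\lceil\ell_j\rceil$ cuts in $I$. Summing over $j<n$ with (2.2) gives (a); the last assertion uses (2.1).

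A bond erased at step $j$ lies within $75\ell_j$ of $\mathcal M_j$. As $\theta$ varies, $\mathcal M_j$ stays in a set defined by two arcs of length $\epsilon_j$. Apply (2.2) to the $75\ell_n$-neighbourhood of the interval in (b). It shows that fewer than $1000\ell_n$ of its bonds are ever erased. ∎

### 2.2 The normal form

Let $w(J)$ be the number of cuts of $\mathcal P_n$ inside $J$. An *interaction* on $\mathcal P_n$ is a family $\Phi_J\in\mathcal A_J$ of number conserving operators, indexed by $n$-boxes. We set
$$
\Phi(\Lambda)=\sum_{J\subset\Lambda}\Phi_J,\qquad\|\Phi\|_{\kappa'}=\sup_{B\in\mathcal P_n}\sum_{J\supset B}e^{\kappa'w(J)}\|\Phi_J\|.
$$
The commutator of terms with overlapping labels $J,J'$ receives the label $J\cup J'$. Thus $[G,\Phi](\Lambda)=[G(\Lambda),\Phi(\Lambda)]$.

**Lemma 2.2.** *For $0<s\le1$, $\ \|\mathrm{ad}_G^i\Phi\|_{\kappa'-s}\le i!\,(4e\|G\|_{\kappa'}/s)^i\|\Phi\|_{\kappa'}$.*

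*Proof.* A box $J$ has $w(J)+1$ blocks, $w(J\cup J')\le w(J)+w(J')$, and $(w+1)e^{-sw}\le1/s$. Hence $\|[G,\Phi]\|_{\kappa'-s}\le4s^{-1}\|G\|_{\kappa'}\|\Phi\|_{\kappa'}$. Apply this $i$ times with $s/i$ in place of $s$. ∎

We say that $H$ is in *normal form at level $n$* if there are anti-self-adjoint interactions $G_j$ on $\mathcal P_j$, $j<n$, with $\|G_j\|_{\kappa_j}\le8\eta_j/\delta_j$, and self-adjoint interactions $K,V$ on $\mathcal P_n$, with the following properties. For every $n$-box $\Lambda$, with $\mathcal U_\Lambda=e^{G_{n-1}(\Lambda)}\cdots e^{G_0(\Lambda)}$,
$$
\mathcal U_\Lambda H_\Lambda\mathcal U_\Lambda^*=\text{const}+K(\Lambda)+V(\Lambda),\qquad\|V\|_{\kappa_n}\le\eta_n.\tag{2.3}
$$
Write $K_B$ for the one-block terms of $K$ and $Z_J$ for the others. Each block carries a projection $P_B$ commuting with $K_B$ and a self-adjoint operator $D_B$, both in $\mathcal A_B$ and number conserving. Put $P_J=\prod_{B\subset J}P_B$, $Q_J=1-P_J$ and $h_B=K_BP_B$. We require:

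- **(N1)** $0\le h_B\le\delta_n$, and $h_B$ has the eigenvalue $0$ on $\operatorname{Ran}P_B$. Also $D_BP_B=0$ and $D_B\ge\delta_nQ_B$.
- **(N2)** $K(\Lambda)\ge(1-\zeta_n)D(\Lambda)+h(\Lambda)$ for every $n$-box $\Lambda$.
- **(N3)** $Z_JP_J=0$, and there are numbers $z_J\ge\|Z_J\|$ with $\pm Z_J\le z_JD(J)$. For every cut, the sum of $(w(J)+1)e^{\kappa_nw(J)}z_J$ over the boxes containing it is at most $\zeta_n$.

The sum in (N3), taken over the boxes containing a given block, is therefore at most $2\zeta_n$. A block is *active* if $P_B$ has rank at least two on the Fock space of $B$. For the other blocks $h_B=0$.

At level $0$, let $K_x$ be the on-site term of (1.1) minus its lowest eigenvalue, and $P_x$ its spectral projection on $[0,\delta_0]$. Let $D_x=\delta_0Q_x$, $Z=0$, and let $V$ consist of the bond terms. Then $\|V\|_{\kappa_0}\le4\lambda e^{\kappa+2}\le\eta_0$.

**Lemma 2.3.** *If $H$ is in normal form at level $n$ and every active block meets $\mathcal M_n$, then $H$ is in normal form at level $n+1$. If a new block $\hat B$ contains no active block, its new operators $P,D$ are the old $P_{\hat B}$, $D(\hat B)$; in particular it is not active.*

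*Proof.* We drop the index $n$ from $\eta,\delta,\zeta$.

*Step 1: the homological equation.* Let $P'_B\le P_B$ be the spectral projection of $h_B$ on $[0,\delta/8]$, and $P'_J=\prod_{B\subset J}P'_B$. We define $G_J=X_J-X_J^*$ by induction on $w(J)$. Put
$$
T_J=V_J+\sum[G_{J'},Z_I],
$$
the sum being over overlapping boxes $J',I$ with $J'\ne J$ and $J'\cup I=J$. If $J$ contains more than two active blocks, let $X_J=0$. Otherwise let $X_J=Q_JX_JP'_J$ solve
$$
K(J)X_J-X_Jh(J)=Q_JT_JP'_J.\tag{2.4}
$$
On $\operatorname{Ran}Q_J$ we have $K(J)\ge D(J)/2\ge\delta/2$. On $\operatorname{Ran}P'_J$ we have $K(J)=h(J)\in[0,\delta/4]$. So (2.4) has a unique solution.

Put $x_J=\|D(J)^{1/2}X_J\|$. From $X_J=K(J)^{-1}(Q_JT_JP'_J+X_Jh(J))$ we get
$$
x_J\le2\|D(J)^{-1/2}Q_JT_JP'_J\|+\tfrac12x_J.
$$
Since $Z_IP'_J=0$, we have $Q_J[G_{J'},Z_I]P'_J=-Z_IX_{J'}P'_J$. Moreover $\|D(J)^{-1/2}Z_ID(J)^{-1/2}\|\le z_I$ by (N3), and $\|D(J)^{1/2}X_{J'}P'_J\|\le x_{J'}$ by (N1). Hence
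$$
x_J\le4\delta^{-1/2}\|V_J\|+4\sum z_Ix_{J'}.
$$

Multiply by $e^{\kappa_nw(J)}$ and sum over $J\supset B$, at first with $w(J)$ bounded. If $B\subset J'$, then $I$ contains one of the two boundary cuts of $J'$. If $B\subset I$, then $J'$ contains one of the $w(I)+1$ blocks of $I$. By (N3) each case contributes at most $2\zeta\|x\|_{\kappa_n}$ to the last sum. Thus $\|x\|_{\kappa_n}\le4\delta^{-1/2}\eta+16\zeta\|x\|_{\kappa_n}$, and
$$
\|G\|_{\kappa_n}\le8\eta/\delta,\qquad\|T\|_{\kappa_n}\le3\eta/\delta.
$$

The interaction $Y=V+[G,K]$ has terms $Y_J=T_J+[G_J,K(J)]$. When (2.4) is imposed, this equals $T_J-Q_JT_JP'_J-P'_JT_JQ_J$. Therefore
$$
\|Y\|_{\kappa_n}\le6\eta/\delta,\qquad Q_JY_JP'_J=0\ \text{ if $J$ has at most two active blocks.}\tag{2.5}
$$

*Step 2: conjugation.* We have $e^G(K+V)e^{-G}=K+Y+V'$, where
$$
V'=\sum_{i\ge1}\Big[\frac{\mathrm{ad}_G^iV}{i!}+\frac{\mathrm{ad}_G^i(Y-V)}{(i+1)!}\Big],\qquad\|V'\|_{\kappa_{n+1}}\le C2^n\eta^2/\delta^2,
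$$
by Lemma 2.2.

*Step 3: passage to $\mathcal P_{n+1}$.* Relabel each term by the smallest $(n+1)$-box containing its label. This does not increase $w$ or the sums in (N3), and it increases $\|\cdot\|_{\kappa'}$ by a factor at most $75\ell_n$. We put $V'$ in the new $V$. The terms $Y_J$ are of three kinds.

(a) *$J$ contains a surviving cut and an active block.* Then $J$ contains $\lceil\ell_n\rceil$ erased cuts, so its weight drops by a factor $e^{-\kappa\ell_n}\le\eta$. We put these terms in the new $V$.

(b) *$J$ contains a surviving cut and no active block.* Then $P'_J=P_J$ has rank one and commutes with $Y_J$. So $Y_J$ is a constant plus an operator $Z'_J$ with $Z'_JP_J=0$ and $\|Z'_J\|\le2\|Y_J\|$. We put $Z'_J$ in the new $Z$, with $z'_J=2\|Y_J\|/\delta$. The sums in (N3), now with $\kappa_{n+1}$, grow by at most $12\cdot2^n\eta/\delta^2\le\eta^{1/2}$.

(c) *$J$ lies in a new block $\hat B$.* Write $P,Q,P',h,\bar Y$ for $P_{\hat B},Q_{\hat B},P'_{\hat B},h(\hat B),Y(\hat B)$. We have $\|\bar Y\|\le\varrho:=450\ell_n\eta/\delta$. By Lemma 2.1(a), $\hat B$ contains at most two active blocks, so $Q\bar YP'=0$ by (2.5).

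Let $\tilde h=P(h+\bar Y-c')P$, with the constant $c'$ chosen so that the lowest eigenvalue of $\tilde h$ on $\operatorname{Ran}P$ is $0$. Then $|c'|\le\varrho$. Let $\hat P\le P$ be the spectral projection of $\tilde h$ on $[0,\delta_{n+1}]$. The operator $X=(P-P')\hat P$ satisfies
$$
hX-X\tilde h=-(P-P')(\bar Y-c')\hat P,
$$
and $h\ge\delta/8$ on $\operatorname{Ran}(P-P')$. Hence $\|X\|\le32\varrho/\delta$. It follows that $\Theta=Q\bar Y\hat P+\hat P\bar YQ$ has norm at most $32\varrho^2/\delta$. We put $\Theta$ in the new $V$. The new block receives the projection $\hat P$ and the operators
$$
\hat K=K(\hat B)+\bar Y-c'-\Theta,\qquad\hat D=D(\hat B)+\delta_{n+1}(P-\hat P).
$$
Then $\hat K\hat P=\tilde h\hat P$, and (N1) holds. Since $\hat P\le P$ and $\hat D\ge D(\hat B)$, (N3) holds as well.

For (N2), note that $h+\bar Y-c'-\Theta$ equals $\tilde h+QhQ$ plus an operator of norm at most $3\varrho$ which annihilates $\hat P$. Therefore
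$$
h+\bar Y-c'-\Theta\ \ge\ \tilde h\hat P+\delta_{n+1}(P-\hat P)-3\varrho\,\delta_{n+1}^{-1}\hat D.
$$
The terms of kind (b) in $\Lambda$ have sum at least $-12\eta\delta^{-2}D(\Lambda)$. Adding these bounds to the old (N2) gives the new one, because $3\varrho/\delta_{n+1}+12\eta/\delta^2\le\eta^{1/2}$.

Finally, the new $V$ has norm at most $C2^n\ell_n^2\eta^2/\delta^3\le\eta^{3/2}=\eta_{n+1}$. ∎

The normal form lets us compare the spectra of different boxes. The *levels* of a Hamiltonian are its eigenvalues minus the lowest one, listed in increasing order for each particle number. To *truncate* them at $\delta$ means to replace larger or missing levels by $\delta$. The *gap* is the difference of the two lowest eigenvalues, counted with multiplicity.

**Lemma 2.4.** *Assume the normal form at level $n$. Let $\Lambda_i$ be disjoint $n$-boxes inside the $n$-box $\Lambda$, containing all its active blocks. Then the levels of $H_\Lambda$ and of $\sum_iH_{\Lambda_i}$, truncated at $\delta_n/2$, agree within $4\eta_n|\Lambda|$. The particle numbers are shifted by that of $\prod P_B$, the product being over the remaining blocks.*

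*Proof.* $K(\Lambda)$ equals $h(\Lambda)$ on $\operatorname{Ran}P_\Lambda$ and is at least $\delta_n/2$ on its complement. The same holds for $\sum_iK(\Lambda_i)$, with the same active blocks. Now use (2.3), $\|V(\Lambda)\|\le\eta_n|\Lambda|$ and the min-max principle. ∎

### 2.3 Convexity in the particle number

Let $E_N\le E'_N$ be the two lowest eigenvalues of $H_\Lambda$ with $N$ particles, equal to $+\infty$ if absent.

**Lemma 2.5.** *If $U\ge-|\varepsilon|$, then $E_{N-1}+E_{N+1}\ge2E_N$ for every interval $\Lambda$ and every on-site potential.*

*Proof.* By a gauge transformation and continuity we may take $\varepsilon>0$. In the occupation basis the off-diagonal elements of $H_\Lambda$ are then nonpositive. Let $\Xi_N$ be the sum of the matrix elements of $e^{-\beta H_\Lambda}$ in the $N$-particle sector. By the Perron–Frobenius theorem, $-\beta^{-1}\log\Xi_N\to E_N$ as $\beta\to\infty$. So it suffices to prove $\Xi_{N-1}\Xi_{N+1}\le\Xi_N^2$, and we may replace $e^{-\beta H_\Lambda}$ by a Trotter product with a small step $s$.

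*The case $U\ge0$.* Take $\Lambda=[1,L]$ and describe a configuration by integer heights with $f_i-f_{i-1}=n_i$. As Trotter factors use the exponential of the diagonal part of $H_\Lambda$ and, for each bond, $1+s\varepsilon(a^+_{i+1}a^-_i+\text{h.c.})$. Then $\Xi_N$ is a sum over space-time arrays of heights, with fixed boundary values satisfying $f_L-f_0=N$.

The weight of an array is a product of log-concave functions of differences of two heights. Indeed, the constraint and the potential depend on $f_i-f_{i-1}$, and $n_in_{i+1}=(f_{i+1}-f_{i-1}-1)_+$ is convex. The time steps have weights $\mathbf 1_{\{0\}}$ or $\mathbf 1_{\{0\}}+s\varepsilon\mathbf 1_{\{\pm1\}}$. Hence the weight $g$ satisfies $g(f)g(f')\le g(f\vee f')g(f\wedge f')$.

The four functions theorem [15] says that, on a finite distributive lattice, nonnegative functions with $g_1(f)g_2(f')\le g_3(f\vee f')g_4(f\wedge f')$ satisfy $\sum g_1\sum g_2\le\sum g_3\sum g_4$. Apply it to $g$ restricted to the boundary values $(0,N+1)$, $(1,N)$, $(1,N+1)$ and $(0,N)$.

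*The case $|U|\le\varepsilon$.* Identify a configuration with the monomial $\prod z_i^{n_i}$. A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. By [16], a linear map $T$ on multi-affine polynomials sends stable polynomials to stable ones, or to zero, if $T[\prod(z_i+w_i)]$ is stable in $(z,w)$.

The on-site factors rescale the variables by positive numbers, and so preserve stability. For the exponential of a bond term, the polynomial to be checked is
$$
e^{-2sU}z_1z_2+w_1w_2+\cosh(s\varepsilon)(z_1w_2+z_2w_1)+\sinh(s\varepsilon)(z_1w_1+z_2w_2).
$$
A positive rescaling makes the first two coefficients equal to $e^{-sU}$. The eigenvalues of the resulting quadratic form are half of
$$
e^{-sU}\pm e^{s\varepsilon},\qquad\pm e^{-s\varepsilon}-e^{-sU}.
$$
Exactly one of them is positive. A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable [18, Theorem 5.3].

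Hence the image of $\prod(1+z_i)$ under the Trotter product is stable. Setting all $z_i=z$ shows that $\sum_N\Xi_Nz^N$ has only real zeros, and Newton's inequalities conclude the proof. ∎

### 2.4 The resonant phases

We choose the arcs in stages, one for every $p$ levels. Put $\bar\delta_m=\delta_{pm}$ and $\bar\delta_{-1}=\delta_0^{1/M}$. Put $L_0=0$ and $L_m=10^4\ell_{pm}$ for $m\ge1$. At stage $m$ we choose
$$
W_m\in\{\bar\delta_{m-1}^{\,125^i}:\ i=1,2,3,4\},\qquad r_m=W_m^{10},\qquad\mathcal I_m=[\varphi_m-r_m,\varphi_m+r_m],
$$
and set $\mathcal J_n=\mathcal I_m$ for $pm\le n<p(m+1)$. Note that
$$
\bar\delta_m\le W_m^{22},\qquad r_m\le e^{-10u\ell_{p(m+1)}},\qquad4L_m+1\le W_m^{-1/20}.\tag{2.6}
$$
We call $W$ *admissible* for a list of at most three numbers if none has modulus in $[W^{31},W^{1/4}]$. For the four possible values of $W_m$ these intervals are disjoint, so an admissible value always exists.

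We drop the index $m$, and write $F_\pm=E_{N\pm1}-E_N$ and $F_0=E'_N-E_N$. Stage $m$ is *complete* if two conditions hold.

**(R1)** For every $\theta$, $H$ is in normal form at level $pm$ and every active block meets $\mathcal M_{pm}$.

**(R2)** There are an integer $N$ and an interval $\Lambda\ni0$, which is a $pm$-box for all $\theta\in\mathcal I$, such that $H_\Lambda(\theta)$ is of one of the following two types.

*Type I.* $\Lambda\subset[-L/3,L/3]$, and $\|2\varphi+k\omega\|>10r$ for $|k|\le L$. On $\mathcal I$, all eigenvalues other than $E_N,E_{N+1}$ exceed $E_N+W$. The numbers $F_+(\varphi\pm r)$ have opposite signs and modulus at least $Wr$.

*Type II.* $2\varphi+k\omega\in\mathbb Z$ for some $|k|\le L$, and $\Lambda\subset[-2L,2L]$ is invariant under $x\to k-x$. There is $\Sigma\subset\{+,-,0\}$ such that, on $\mathcal I$, all eigenvalues other than $E_N$ and $E_N+F_i$, $i\in\Sigma$, exceed $E_N+W$. For $i\in\Sigma$ we have $|F_i(\varphi)|\le W^{30}$; moreover $F_i(\varphi+r)\ge Wr^2$ if $i=\pm$, and $F_i(\varphi+r)\ge Wr$ if $i=0$.

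In type II the reflection makes the eigenvalues even in $s=\theta-\varphi$, and we regard the $F_i$ as functions of $s$. Differences of eigenvalues are $4\pi|\Lambda|$-Lipschitz in $\theta$. So the low eigenvalues singled out in either type stay within $W^9$ of $E_N$ on $\mathcal I$.

**Lemma 2.6.** *In type I, $|F'_+|\ge W/2$ on $\mathcal I$. In type II, for $0\le s'\le s\le r$,*
$$
F_0(s)\ge\tfrac12Ws,\qquad F_\pm(s)-F_\pm(s')\ge\tfrac12W(s^2-s'^2)\quad\text{if }\pm\in\Sigma.
$$

*Proof.* In each sector the low eigenvalues are separated from the others by at least $W/2$. For complex $|\theta-\varphi|\le W^2$ we have $\|H_\Lambda(\theta)-H_\Lambda(\varphi)\|\le W/100$. By the Riesz formula, the first two power sums of the low eigenvalues of a sector, measured from $E_N(\varphi)$, are analytic and bounded in this disc.

In type I this gives $|F''_+|\le CW^{-4}$ on $\mathcal I$. Since $|F_+'|\ge W$ at some point of $\mathcal I$, the claim follows.

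In type II use the variable $\chi=s^2$. An even bounded analytic function of $s$ has $\chi$-derivatives of order $j\le2$ bounded by $CW^{-4j}$ on $[0,r^2]$. Its first derivative therefore varies there by at most $CW^{12}$.

If $0\notin\Sigma$, then $F_0\ge W$, and the above applies to $F_\pm$ for $\pm\in\Sigma$. The values at $0$ and $r$ give $dF_\pm/d\chi\ge W/2$.

If $0\in\Sigma$, it applies to $F_0^2$ and to $F_\pm-F_0/2$. In the same way we get $dF_0^2/d\chi\ge W^2/2$, hence $F_0\ge Ws/2$. Since $F_0\le W^9$, we have $dF_0/d\chi\ge W^{-7}/4$. So $dF_\pm/d\chi\ge W^{-7}/8-CW^{-4}\ge W/2$. ∎

The *reference box* of a positive or negative marker $x$ is $x\pm\Lambda$. It is a $pm$-box, and its Hamiltonian is equivalent to $H_\Lambda(\pm(\omega x+\theta))$. In type II the markers come in pairs $x,x+k$ sharing one reference box. Distinct reference boxes are disjoint, by (2.1) and the definition of type I. By (R1) they contain all active blocks.

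A $p(m+1)$-box containing a marker contains its reference box, because $\ell_{p(m+1)-1}\ge2L_m$. So Lemma 2.4, at level $pm$, compares any $p(m+1)$-box with the reference boxes inside it.

**Lemma 2.7.** *Stage $0$ can be completed. Suppose that stage $m$ is complete, and that either it is of type I or $U\ge-|\varepsilon|$. Then stage $m+1$ can be completed, with $\mathcal I_{m+1}\subset\mathcal I_m$.*

*Proof.* At stage $0$ take $\Lambda=\{0\}$, and $W$ admissible for $|\mu|-1$. If $|\mu|<1-W^{1/4}$, take $\varphi\in(0,\frac12)$ with $\cos2\pi\varphi=\mu$; this is type I with $N=0$. Otherwise take $k=0$, with $(\varphi,N)=(0,1)$ if $\mu>0$ and $(\varphi,N)=(\frac12,0)$ if $\mu<0$; this is type II. In all cases $|\cos2\pi\theta-\mu|\ge W^{21}>\delta_0$ outside $\pm\mathcal I$, which gives (R1).

For the inductive step, primes refer to stage $m+1$. Lemma 2.3 gives the normal form up to level $p(m+1)$. Note that $W'\le\bar\delta_m^{125}\le W^{2750}$.

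We first choose $W'$ and $\varphi'$ with two properties. One is that, for $\theta\in\mathcal I$,
$$
H_\Lambda(\theta)\text{ has gap at least }W'^{21},\text{ unless $\Lambda$ contains a marker of stage }m+1.\tag{2.7}
$$
The other is that a *model*, either $H_\Lambda$ or a sum of two copies of it, satisfies on $\mathcal I'$ the spectral conditions of type I or II, with a factor $2$ to spare.

Suppose that stage $m$ is of type I. Then $F_+$ has a unique zero $\theta_*$ in $\mathcal I$, at distance at least $W^{12}$ from its ends. The gap is $|F_+|\ge W|\theta-\theta_*|/2$. Let $d=\min_{|k|\le L'}\|2\theta_*+k\omega\|$, and take $W'$ admissible for $d$.

*Case Ia: $d>W'^{1/4}$.* Take $\varphi'=\theta_*$. Then (2.7) holds, and the model $H_\Lambda$ is of type I. For $\theta\in\mathcal I'$, a negative marker $y$ of stage $m$ with $|y|\le L'$ has $\|\omega y+\theta+\theta_*\|\ge d-r'$. Its reference box therefore has gap larger than $2W'$.

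*Case Ib: $d<W'^{31}$.* Let $k$ attain the minimum. Choose $\varphi'$ with $2\varphi'+k\omega\in\mathbb Z$ and $|\varphi'-\theta_*|=d/2$. Again (2.7) holds. For $\theta=\varphi'+s\in\mathcal I'$ the sites $0$ and $k$ are markers of stage $m$, and the model is the sum of the Hamiltonians of their reference boxes.

With $f_\pm=F_+(\varphi'\pm s)$, the low eigenvalues of the model are, up to a constant, $0,f_+,f_-,f_++f_-$. Relative to the middle sector, its functions $F_+,F_-,F_0$ are
$$
\max(f_+,f_-),\qquad-\min(f_+,f_-),\qquad|f_+-f_-|.
$$
At $s=0$ they have modulus below $W'^{30}/2$. At $s=r'$ they exceed $Wr'/4$, since there $f_\pm$ have opposite signs. So the model is of type II.

Suppose now that stage $m$ is of type II, and take $W'$ admissible for $F_+(0),F_-(0),F_0(0)$.

*Case IIa: both $F_\pm(0)>-W'^{31}$.* Take $\varphi'=\varphi$ and $\Sigma'=\{i:|F_i(0)|<W'^{31}\}$. The other $F_i$ exceed $2W'$ on $\mathcal I'$. For $r'\le|s|\le r$, Lemma 2.6 gives $F_\pm\ge2W'r'^2$ and $F_0\ge2W'r'$. So (2.7) holds, and the model $H_\Lambda$ is of type II.

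*Case IIb: $F_+(0)<-W'^{1/4}$ or $F_-(0)<-W'^{1/4}$.* We treat the first possibility; the second is the same with $N-1$ in place of $N+1$. By Lemma 2.6 and the Lipschitz bound, $F_+$ has exactly two zeros $\pm s_*$ in $\mathcal I$, with $W'^{1/3}\le s_*\le W^{14}$. Moreover
$$
|F_+(s)|\ge\tfrac12Ws_*\big||s|-s_*\big|.
$$
By Lemma 2.5, $F_-(0)\ge-F_+(0)>W'^{1/4}$, and hence $F_->W'^{1/4}$ on $\mathcal I$. This is the only use of convexity.

For $|s|<s_*$ the gap is $|F_+|$. For $|s|\ge s_*$ it is at least $\min(F_+,W'^{1/4},Ws_*/2)$. Take $\varphi'=\varphi+s_*$. The gap can be smaller than $W'^{21}$ only if $|s-s_*|\le r'$ or $|s+s_*|\le r'$. In these cases $0$ or $k$, respectively, is a new marker, so (2.7) holds.

The model $H_\Lambda$ is of type I on $\mathcal I'$. Indeed $F_-$ and $F_0$ exceed $3W'$ there. Also $\|2\varphi'+k'\omega\|>10r'$ for $|k'|\le L'$: for $k'=k$ this number is $2s_*$, and for $k'\ne k$ we use (1.2) and (2.6).

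*Verification of (R2).* By Lemma 2.1(b) we can choose $\Lambda'$ of the required size which is a $p(m+1)$-box for all $\theta\in\mathcal I'$. In type II we choose its right boundary bond beyond $0$ and $k$, and take the mirror image as the left one. This is allowed because the reflection exchanges the phases $\varphi'\pm s$.

By (2.1), the reference boxes in $\Lambda'$ are those of the model and, in case Ia, possibly one more with gap above $2W'$. By Lemma 2.4, the levels of $H_{\Lambda'}$ and of the model, truncated at $2W'$, agree within $4\eta_{pm}|\Lambda'|\le W'^{31}$. On $\mathcal I'$ every level of the model is below $2W'^9$ or above $W'$. By continuity, the shift of the particle number is then independent of $\theta\in\mathcal I'$. The spare factor $2$ absorbs the error, and (R2) follows.

*Verification of (R1).* If $B$ is active at level $p(m+1)$, then $H_B$ has gap at most $2\bar\delta_{m+1}$, by (2.3) and (N1). By Lemma 2.4 at level $pm$, some reference box in $B$ has gap at most $3\bar\delta_{m+1}<W'^{21}$. By (2.7) it contains a new marker. ∎

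### 2.5 The density

**Lemma 2.8.** *Suppose that the stages up to $m$ are complete. Then there is a number*
$$
\rho_m\equiv2\sigma_m\varphi_m+j_m\omega\pmod1,\qquad\sigma_m=\pm1,\quad j_m\in\mathbb Z,
$$
*such that $|\rho-\rho_m|\le r_m^{1/2}$ for every density $\rho$ at $\mu$. Here $j_0=0$. The pair $(\sigma_m,j_m)$ changes only in case IIb, where $|j_{m+1}-j_m|\le2L_m$.*

*Proof.* In type I let $\sigma_m$ be the sign of $F'_+$. In type II keep the previous sign, or take any sign if $m=0$. We construct even step functions $\nu_m$ on $\mathbb T$, with $|\nu_m|\le2m+1$. Writing $\nu_m(J)=\sum_{x\in J}\nu_m(\omega x+\theta)$, they will satisfy, for $\theta$ outside a countable set:

1. If $B\in\mathcal P_{pm}$ contains no marker, then $\nu_m(B)$ is the particle number of $P_B$.
2. For $\theta\in\mathcal I_m$, $\nu_m(\Lambda)$ equals $N+\mathbf 1_{\sigma_m(\theta-\varphi_m)<0}$ in type I, and $N$ in type II.

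At stage $0$ take $\nu_0=\mathbf 1_{\cos2\pi\theta<\mu}$ in type I, and $\nu_0=N$ in type II. Then set $\nu_{m+1}(\theta)=\nu_m(\theta)+g(\theta)+g(-\theta)$, with $g$ supported in $\mathcal I_m$ and given there as follows:

- in cases Ia and Ib, $g=\mathbf 1_{\sigma_m(\theta-\varphi_{m+1})<0}-\mathbf 1_{\sigma_m(\theta-\varphi_m)<0}$;
- in case IIa, $g=0$;
- in case IIb, $g=\pm\frac12\mathbf 1_{|\theta-\varphi_m|<s_*}$, with the sign for which $F_\pm(0)<0$.

With this choice, a reference box of stage $m$ without new markers has $\nu_{m+1}(\text{box})$ particles in its ground state. Also, property 2 holds for the model of Lemma 2.7. Lemma 2.4, with its explicit shift, then gives properties 1 and 2 at stage $m+1$.

Put $\rho_m=\int\nu_m$. It changes by $2\sigma_m(\varphi_{m+1}-\varphi_m)$ in cases Ia and Ib, and not at all in case IIa. In case IIb it changes by $\pm2s_*=2\sigma_{m+1}(\varphi_{m+1}-\varphi_m)$, and there $2\varphi_m\equiv-k\omega$. This proves the congruence and the statement about $j_m$.

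Now let $n=pm$, and change $\mu$ to $\mu+t$ with $|t|=\delta_n^2$. Since $\mathcal U_\Lambda$ conserves the particle number $\mathcal N$, this adds $-t\mathcal N_\Lambda$ to (2.3). For blocks without markers we have
$$\pm(\mathcal N_B-\nu_m(B))\le50\ell_nD_B/\delta_n,$$
and $|t|$ times this is absorbed by (N2). For the other blocks $\|\mathcal N_B-\nu_m(B)\|\le C\ell_n^2$, and markers have density at most $4r_m$. Using (N2) for the lower bound, and a zero mode of $K(\Lambda)$ as a trial state for the upper bound, we get
$$
|e(\mu+t)-e(\mu)+t\rho_m|\le2\eta_n+C|t|\ell_n^2r_m.
$$
Concavity gives $|\rho-\rho_m|\le2\eta_n/\delta_n^2+C\ell_n^2r_m\le r_m^{1/2}$. ∎

Suppose that case Ib occurs in passing from $m$ to $m+1$. Then $L_m<|k|\le L_{m+1}$, by the definition of type I, while $|j_m|\le L_m/2$. So $j=j_m-\sigma_mk$ satisfies
$$
|j|>L_m/2,\qquad\|\rho-j\omega\|\le r_{m+1}^{1/2}<e^{-b(1+|j|)}.\tag{2.8}
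$$
Under (B) this is impossible. Type II at stage $0$ is impossible too, as it would give $\|\rho\|\le r_0^{1/2}<e^{-b}$. Hence under (B) every stage is of type I.

Thus, under either (A) or (B), Lemma 2.7 applies at all stages, and the density is unique by Lemma 2.8. We define $\varphi=\lim\varphi_m$. It lies in all the arcs, so
$$
x\in\mathcal M_n\ \Longrightarrow\ \min_\pm\|\omega x+\theta\pm\varphi\|<e^{-u\ell_n}.\tag{2.9}
$$

### 2.6 Bounds in the ground state

Fix a level $n$. Finite volume dynamics generated by bounded, exponentially decaying even interactions converge strongly in the infinite volume limit [19]. This applies to $H$, to $K+V$ and to each $iG_j$. So conjugation by $\mathcal U_\Lambda$ converges to an automorphism $\mathcal U$, which by (2.3) carries the dynamics of $H$ to that of $K+V$.

We may therefore compute (1.3) in a ground state of $K+V$, with $A_x$ replaced by $\mathcal U(A_x)$. Lemma 2.2 also applies when $\Phi$ is a single local operator. It gives an expansion over $n$-boxes,
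$$
\mathcal U(A_x)=\sum_{I\ni x}A_{x,I},\qquad A_{x,I}\in\mathcal A_I,\qquad\sum_Ie^{\kappa w(I)}\|A_{x,I}\|\le C_A,\tag{2.10}
$$
with $C_A$ depending only on $A$ and $\lambda$. There is no loss in changing partition here, since all labels contain $x$.

In this subsection $\langle\cdot\rangle$, $\Omega$ and $\mathbf H$ refer to an arbitrary ground state of $K+V$.

**Lemma 2.9.** *For every $n$-box $J$, $\ \|Q_J\Omega\|^2\le3(w(J)+1)\eta_n/\delta_n$.*

*Proof.* It suffices to bound $\bar D=\sup_B\langle D_B\rangle$, which is finite by construction, by $3\eta_n$. Fix a block $B$. Take an orthonormal basis $\psi_i$ of its Fock space with $P_B\psi_0=\psi_0$ and $h_B\psi_0=0$, and put $X_i=|\psi_0\rangle\langle\psi_i|$.

Sum the ground state inequality over the $X_i$. With $\mathcal E(\Phi)=\sum_iX_i^*\Phi X_i$, we get
$$
0\le\sum_{J\supset B}\big\langle\mathcal E(K_J+V_J)-K_J-V_J\big\rangle.
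$$
Now $\mathcal E(K_B)=0$ and $K_B\ge(1-\zeta_n)D_B$. Also $\mathcal E(Z_J)\le z_J(D(J)-D_B)$ and $-Z_J\le z_JD(J)$. By (N3), $(1-\zeta_n)\langle D_B\rangle\le4\zeta_n\bar D+2\eta_n$, and the claim follows. ∎

**Lemma 2.10.** *Let $J$ be an $n$-box without active blocks, with $w(J)\le4\lceil\ell_n\rceil$ and $D(J)\ge\delta Q_J$ for some $\delta\ge\delta_n$. Let $I\subset J$ be an $n$-box and $A\in\mathcal A_I$. Define $\bar A$ by $P_JAP_J=\bar AP_J$, and put $X_t=e^{-tK(J)}Q_JAP_J$.*

*(a) $\|X_t\|\le e^{-\delta t/2}\|A\|$. If $d$ cuts separate $I$ from an $n$-box $I'\subset J$, then $\|Q_{I'}X_t\|\le e^{-\kappa d-\delta t/2}\|A\|$.*

*(b) If $J$ extends at least $\lceil\ell_n\rceil$ blocks beyond $I$ on each side, then for all $t\ge0$*
$$
|\langle A\rangle-\bar A|+\big\|e^{-t\mathbf H}(A-\langle A\rangle)\Omega-X_t\Omega\big\|\le\eta_n^{1/4}\|A\|.
$$

*Proof.* (a) Let $K_v$ be obtained from $K(J)$ by multiplying each $Z_{J'}$ by $v^{w(J')}$. It commutes with $P_J$. For complex $|v|\le e^\kappa$, (N2) and (N3) give
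$$\operatorname{Re}K_v\ge(1-5\zeta_n)D(J)\ge\tfrac12\delta Q_J.$$
So $v\mapsto e^{-tK_v}Q_JAP_J$ is analytic and bounded by $e^{-\delta t/2}\|A\|$ in this disc.

Expand it in powers of $Z$. The $K_B$ commute with all the $P_B$, and $Z_{J'}P_{J'}=0$. Hence a term survives multiplication by $Q_{I'}$ only if the labels of its factors connect $I$ to $I'$. Such a term has order at least $d$ in $v$. The Schwarz lemma at $v=1$ gives (a).

(b) Take $\|A\|=1$. Since $X_tK(J)=0$,
$$
(\partial_t+\mathbf H)X_t\Omega=\sum_{J'}[Z_{J'},X_t]\Omega+\sum_{J'\cap J\ne\emptyset}[V_{J'},X_t]\Omega,
$$
where the first sum is over the boxes containing a boundary cut of $J$. As $Z_{J'}=Z_{J'}Q_{J'}$,
$$
\|[Z_{J'},X_t]\Omega\|\le z_{J'}\big(\|Q_{J'\cap J}X_t\|+2\|X_t\|\,\|Q_{J'}\Omega\|\big).
$$
At least $\ell_n-w(J')$ cuts separate $J'\cap J$ from $I$. By (a), (N3), Lemma 2.9 and $e^{-\kappa\ell_n}\le\eta_n$,
$$
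\|(\partial_t+\mathbf H)X_t\Omega\|\le C\ell_n(\eta_n/\delta_n)^{1/2}e^{-\delta t/2}.
$$
Since $\mathbf H\ge0$, Duhamel's formula bounds $\|e^{-t\mathbf H}X_0\Omega-X_t\Omega\|$ by $C\ell_n\eta_n^{1/2}\delta_n^{-3/2}$.

Finally, $\|(A-\bar A)\Omega-X_0\Omega\|\le2\|Q_J\Omega\|$ and $|(\Omega,X_0\Omega)|\le\|Q_J\Omega\|$. Lemma 2.9 now gives (b). ∎

We also need the following remark. If $A'\in\mathcal A_{I'}$, then $Q_{J\setminus I'}$ commutes with $A'$, and $P_{I'\cap J}X_t=Q_{J\setminus I'}P_{I'\cap J}X_t$. Therefore
$$
|(A'\Omega,X_t\Omega)|\le\|A'\|\big(\|Q_{I'\cap J}X_t\|+\|A\|\,\|Q_J\Omega\|\big),\tag{2.11}
$$
and the first term is absent if $I'\cap J=\emptyset$.

### 2.7 The correlations

*Proof of Theorem 1.1.* Let $c=\alpha/(4500M^2)$, so that $c\xi=u/1500$, and let $\tau=2M^2$. Since $S$ is bounded, we may assume $R\ge1000$. Choose $n$ with $\ell_n\le R/1000<\ell_{n+1}$. Then
$$
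\eta_n^{1/4}\le e^{-u\ell_n}\le e^{-c\xi R}\le\Delta.
$$
Let $I$ and $J$ consist of the blocks separated from $x$ by at most $\lceil\ell_n\rceil$ and $2\lceil\ell_n\rceil$ cuts, respectively. By Lemma 2.1(a), $J\subset(x-R/2,x+R/2)$.

Let $j\le n$ be the least integer with $e^{-u\ell_j}\le\Delta$. By (2.9), $J$ contains no point of $\mathcal M_j$, and so no active block of level $j$. By the last statement of Lemma 2.3, $J$ has no active block at level $n$, and $D(J)\ge\delta_jQ_J$. The minimality of $j$ gives $\delta_j/2\ge\lambda\Delta^\tau$.

By (2.10), $\mathcal U(A_x)$ lies within $C_A\eta_n$ of an element of $\mathcal A_I$. Apply Lemma 2.10 to this element. It gives
$$
|S(x,y;t)|\le\big|(\mathcal U(A'_y)\Omega,X_t\Omega)\big|+C\eta_n^{1/4},\tag{2.12}
$$
and the first term is at most $Ce^{-\lambda\Delta^\tau t}$. If $|x-y|\ge R$, then $\mathcal U(A'_y)$ lies within $C\eta_n$ of an operator supported in $(y-R/2,y+R/2)$, hence outside $J$. By (2.11) and Lemma 2.9 the first term is then at most $C\eta_n^{1/4}$. This proves (1.5). ∎

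*Proof of Theorem 1.2.* Uniqueness of the density was shown in §2.5. By the Borel–Cantelli lemma, almost every $\theta$ satisfies
$$
\|\omega x'+\theta\pm\varphi\|\ge C_\theta^{-1}\langle x'\rangle^{-2}\qquad\text{for all }x'\in\mathbb Z.\tag{2.13}
$$

(i) Under (2.13) the hypothesis of Theorem 1.1 holds for all large $R$. By Lemma 2.10(b), $\langle A_x\rangle$ is then within $Ce^{-c\xi R}$ of a number which does not depend on the ground state. This proves uniqueness. For the integral take $R=|x-y|$. The hypothesis of Theorem 1.1 fails on a set of phases of measure at most $4(2R+1)e^{-c\xi R}$.

(ii) Under (2.13), $\Delta\ge C_\theta^{-1}\langle x\rangle^{-2}\langle R\rangle^{-2}$. So (1.5) applies as soon as $e^{c\xi R}\ge C'_\theta\langle x\rangle^3$. After multiplying its right side by $C'_\theta\langle x\rangle^3$, it holds for every $R$. Use it with $R=|x-y|$ and with $R=(t/\langle x\rangle^{2\tau})^{1/(2\tau+1)}$. The geometric mean of the two bounds is (1.6).

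For (1.7), run the construction with $\gamma=\sqrt\xi$, and assume (2.13) for the resulting $\varphi$. Let $d=|x-y|$ be large, and let $n$ be minimal with $\ell_n\ge4\sqrt\xi\,d$, so that $\eta_n^{1/4}\le e^{-\xi d}$. By (2.9) and (2.13), no point of $\mathcal M_j$ with $\ell_j\ge\sqrt d$ lies within $1000\ell_n$ of $x$.

This has two consequences. First, (2.12) holds at level $n$. Second, only the steps with $\ell_j<\sqrt d$ erase cuts between $x$ and $y$. By Lemma 2.1(a) at least $d'=(1-4\varsigma)d-C\sqrt d$ of these cuts survive.

Expand both observables in (2.12) by (2.10). The terms with $w>\ell_n/2$ contribute at most $C\eta_n^{1/4}$. The others have labels $I_1\ni x$ and $I_2\ni y$ inside $J$, separated by at least $d'-w(I_1)-w(I_2)$ cuts. By (2.11), Lemma 2.10(a) and (2.10),
$$
|S(x,y;t)|\le Ce^{-\kappa d'}+Ce^{-\xi d}.
$$
Since $\kappa=\xi-\sqrt\xi-4$ and $\varsigma=7bM^2/(\alpha\sqrt\xi)$, this proves (1.7).

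(iii) By (2.8), case Ib occurs only finitely many times, and hence so does case IIb. Lemma 2.8 then gives $\rho\equiv\pm2\varphi+j\omega$ for some integer $j$. Therefore
$$\|2\varphi+k\omega\|\ge e^{-b(1+|j|+|k|)}\qquad\text{for all large }|k|.$$
Take $R=|x-y|/4$. Suppose that the hypothesis of Theorem 1.1 fails both at $x$ and at $y$. Then there is $k$ with $2R\le|k|\le6R$ and
$$
\min\big(\|k\omega\|,\|2\varphi+k\omega\|\big)<2e^{-c\xi R}.
$$
Since $c\xi>7b$, this is impossible for $R$ larger than a constant independent of $\theta$. So (1.5) applies at $x$ or at $y$, and (iii) follows. ∎
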